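# Matroid Path-Width Is Linear in the Circumference

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph without long cycles has small tree-width, and the dependence is linear (Birmelé, 2003). Briański, Joret, and Seweryn (2024) conjectured that this persists in matroids. Their two conjectures state that the tree-width of a matroid, and the path-width of a connected matroid, are at most linear in the size of a largest circuit. The conjectures were known for graphic and cographic matroids. The best general bound was quadratic.

We prove both conjectures. Every matroid whose circuits have at most $k$ elements has path-width at most $7k$, and tree-width and branch-width at most $7k+1$. No representability or connectivity is assumed, and the bounds are optimal up to the constant factor. The proof uses a structure resembling separator obstructions, which Dreier, Ordyniak, and Szeider (2022) devised for SAT backdoors of bounded depth.

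## 1 Introduction

The length $k$ of a longest cycle controls how well a graph decomposes. Birmelé [2] showed that the tree-width is at most $k-1$. For 2-connected graphs, Marshall and Wood [14] bounded the path-width by $O(k^2)$. Briański, Joret, Majewski, Micek, Seweryn, and Sharma [3] improved this to a linear bound, which holds even for tree-depth. Briański, Joret, and Seweryn [4] obtained dual results, in which $k$ is the size of a largest bond: the tree-width is at most $k$, and the path-width of a 2-connected graph is at most $3k-2$.

Cycles and bonds are the circuits of graphic and cographic matroids, so one may hope for a common generalization. The *circumference* of a matroid is the size of its largest circuit. Conjectures 11 and 12 of [4] assert the following.

- Every matroid of circumference $k$ has tree-width $O(k)$.
- Every connected matroid of circumference $k$ has path-width $O(k)$.

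The known approach to general matroids goes through *contraction-depth* [5, 7], which is given by the recursion

$$
\operatorname{cd}(M)=
\begin{cases}
0 & \text{if } E(M)=\emptyset,\\
1+\min_{e\in E(M)}\operatorname{cd}(M/e) & \text{if } M \text{ is nonempty and connected},\\
\max\{\operatorname{cd}(K): K \text{ a component of } M\} & \text{otherwise.}
\end{cases}
$$

By a theorem of Seymour (see [7]), contracting a largest circuit of a connected matroid lowers its circumference. At most $k$ rounds with at most $k$ contractions each therefore decompose the matroid completely. This gives $O(k^2)$ bounds on contraction-depth and related parameters [5, 11], and on path-width [4]. To our knowledge, no better bound on path-width or tree-width was known, even for binary matroids.

### New Results

We settle both conjectures.

**Main Result 1 (Theorem 14).** *Every matroid of circumference $k$ has path-width at most $7k$.*

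An ordering of small width also yields tree-like decompositions of small width.

**Main Result 2 (Corollary 15).** *A matroid has tree-width and branch-width at most $7k+1$ if all its circuits, or all its cocircuits, have at most $k$ elements.*

Uniform matroids show that the factor $7$ cannot be replaced by a number below $1$. We discuss this, and a consequence for linear codes, in Section 7.

### Approach and Techniques

Our approach has a parallel in the work of Dreier, Ordyniak, and Szeider [8] on backdoor depth, a parameter of CNF formulas introduced by Mählmann, Siebertz, and Vigny [13]. There, a decomposition and an obstruction are built together. Each new piece of the obstruction must be *separated* from all pieces found later, so that their contributions add up. Removing the whole piece achieves this, but is too expensive when the piece is large. The key idea of [8] is to enlarge the piece to a *separator obstruction*. The added paths are chosen extremally, so that every later move leaves a substantial part of the structure intact.

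The quadratic bound suffers from the same problem. The obstruction is now a long circuit. Contracting a circuit separates it from the future, but may cost $k$ while adding only one element to the final circuit. We enlarge the circuit by a single extremally chosen ear. Every later ear that attaches in a designated region then extends to a circuit containing a substantial part of the old one. The gain becomes proportional to the cost, and the bound becomes linear.

We borrow the term *separator obstruction* from [8], but use none of its theorems. Two ideas come from earlier work. We extend a partial ordering until it cannot advance without raising its connectivity, as in Diestel's proof [6] of the excluded forest theorem of Bienstock, Robertson, Seymour, and Thomas [1]. We also measure progress by lifting circuits from a contraction, as in Seymour's theorem. Apart from basic matroid theory, the proof relies only on Tutte's linking theorem.

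## 2 Preliminaries

### 2.1 Matroids

All matroids are finite, and we follow the notation of Oxley [15]. We write $r_N$ for the rank function of $N$ and $r_N^*$ for that of its dual $N^*$. *Points* and *lines* are flats of rank one and two. The circuits of $N$ are exactly the complements of the hyperplanes of $N^*$. A matroid without circuits has circumference $0$.

Two elements that are not coloops are *in series* if they are parallel in the dual. Equivalently, every circuit contains both or neither.

For an element $g$ that is not a coloop, let $\ell(N,g)$ be the size of a largest circuit of $N$ containing $g$. We use the following standard facts.

- **(M1)** Every circuit $Z'$ of $N/I\setminus J$ extends to a circuit $Z$ of $N$ with $Z'\subseteq Z\subseteq Z'\cup I$. Hence neither the circumference nor $\ell(\cdot,g)$ increases in a minor.
- **(M2)** If $Z$ is a circuit of $N$ with $|Z|\ge2$ and $y\in Z$, then $Z\setminus\{y\}$ is a circuit of $N/y$.
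- **(M3)** If $N'$ is a minor of $N$ and $X\subseteq E(N')$, then $r^*_{N'}(X)\le r^*_N(X)$. Equality holds if $N'$ is obtained by contractions only.

### 2.2 Connectivity

The *connectivity function* of $N$ is

$$
\lambda_N(X)=r_N(X)+r_N(E(N)\setminus X)-r_N(E(N))=r_N(X)+r_N^*(X)-|X|.
$$

It is submodular, it is invariant under duality, and it changes by at most one when an element is added to $X$. For a circuit $C$ we have

$$
\lambda_N(C)=r_N^*(C)-1\le |C|-1. \tag{1}
$$

In particular, a circuit with $\lambda_N(C)\ge1$ has two elements that are not in series in $N$.

We use Tutte's linking theorem [16] in the form given by Geelen, Gerards, and Whittle [9].

**Theorem 1 ([9, 16]).** *Let $S$ and $B$ be disjoint subsets of $E(N)$. Then $N$ has a minor $N'$ with ground set $S\cup B$ such that $N'|S=N|S$ and*

$$
\lambda_{N'}(S)=\min\{\lambda_N(Y): S\subseteq Y\subseteq E(N)\setminus B\}.
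$$

The next lemma compares the growth of connectivity in a matroid with its growth in a minor.

**Lemma 2.** *Let $(A,B)$ be a partition of $E(M)$, let $C\subseteq A$, and let $N$ be a minor of $M$ with ground set $C\cup B$. Then every $Y\subseteq B$ satisfies*

$$
\lambda_N(C\cup Y)-\lambda_N(C)\ \ge\ \lambda_M(A\cup Y)-\lambda_M(A).
$$

*Proof.* Write $N=M/I\setminus J$ with $I,J\subseteq A$, and let $r=r_M$. The left-hand side equals

$$
\bigl[r(I\cup C\cup Y)-r(I\cup C)\bigr]-\bigl[r(I\cup B)-r(I\cup(B\setminus Y))\bigr].
$$

By submodularity, the first bracket is at least $r(A\cup Y)-r(A)$, and the second is at most $r(B)-r(B\setminus Y)$. The difference of these two bounds is the right-hand side. ∎

## 3 Path-Width

The *width* of an ordering of a set $X\subseteq E(M)$ is the maximum of $\lambda_M$ over its prefixes, including $X$ itself. The *path-width* of $M$ is the minimum width of an ordering of $E(M)$; see [12].

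In this section we fix a matroid $M$ with ground set $E$ and an integer $p$, and we write $\lambda=\lambda_M$.

**Definition 3.** A subset of $E$ is *small* if it has an ordering of width at most $p$. A small set $A$ is *tight* if every small proper superset $A'$ of $A$ has $\lambda(A')>\lambda(A)$. A *completion* of a small set $X$ is a small superset of $X$ that minimizes $\lambda$ and, subject to that, is inclusion-maximal.

Thus $M$ has path-width at most $p$ exactly when $E$ is small. Every small set has a completion, and every completion is tight. The following uncrossing argument is standard; compare [6].

**Lemma 4.** *If $A$ is a completion of $X$, then $\lambda(Y)\ge\lambda(A)$ whenever $X\subseteq Y\subseteq A$.*

*Proof.* Choose $Y$ with $X\subseteq Y\subseteq A$ and $\lambda(Y)$ minimum. Fix an ordering of $A$ of width at most $p$, and let $U$ be one of its prefixes. The choice of $Y$ gives $\lambda(Y\cup U)\ge\lambda(Y)$. By submodularity,

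$$
\lambda(Y\cap U)\le\lambda(U)\le p.
$$

The sets $Y\cap U$ are the prefixes of the induced ordering of $Y$. Hence $Y$ is a small superset of $X$, and $\lambda(Y)\ge\lambda(A)$ by the definition of a completion. ∎

We now show that any connectivity spent on enlarging a tight set can be retained in a minor.

**Lemma 5.** *Let $A$ be tight, let $C\subseteq A$, and let $N$ be a minor of $M$ with ground set $C\cup(E\setminus A)$. Let $F\subseteq E\setminus A$ be nonempty with $\lambda(A)+|F|\le p$, and put $S=C\cup F$. Then there are a tight set $A'\supseteq A\cup F$ and a minor $N'$ of $N$ with ground set $S\cup(E\setminus A')$ such that*

1. *$d:=\lambda(A')-\lambda(A)\ge1$,*
2. *$N'|S=N|S$, and*
3. *$\lambda_{N'}(S)\ge\lambda_N(C)+d$.*

*Proof.* Appending $F$ to an ordering of $A$ shows that $A\cup F$ is small. Let $A'$ be a completion of $A\cup F$. Since $A$ is tight and $F\neq\emptyset$, we have $d\ge1$.

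Every subset of $E(N)$ that contains $S$ and avoids $E\setminus A'$ has the form $C\cup Y$ with $F\subseteq Y\subseteq A'\setminus A$. Lemmas 2 and 4 give

$$
\lambda_N(C\cup Y)\ \ge\ \lambda_N(C)+\lambda(A\cup Y)-\lambda(A)\ \ge\ \lambda_N(C)+d.
$$

Theorem 1, applied in $N$ to $S$ and $E\setminus A'$, now yields $N'$. ∎

## 4 Technical Overview

Suppose that $M$ has circumference $k$ and that $E$ is not small for $p=7k$. We will construct an infinite sequence of positions, each making progress over the previous one. This is impossible in a finite matroid.

**Definition 6.** A *position* is a tuple $(A,N,C,g)$ such that

- $A$ is a tight subset of $E$,
- $C\subseteq A$, and $N$ is a minor of $M$ with ground set $C\cup(E\setminus A)$,
- $C$ is a circuit of $N$ with $\lambda_N(C)\ge1$, and
- $g\in C$.

We call $g$ the *root*, $t=\lambda_N(C)$ the *order*, and $\ell=\ell(N,g)$ the *budget* of the position. Its *potential* is

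$$
\Phi=\lambda_M(A)+12\ell-2t.
$$

By (1), every position satisfies $\ell\ge|C|\ge t+1\ge2$.

The set $A$ is the part of $M$ that we have already ordered. The circuit $C$ is the current piece of the obstruction. The budget bounds how long a continuation from the root can still be. We will never let the potential increase. So every increase of $\lambda_M(A)$ must be paid for by a larger order or by a smaller budget.

To lower the budget, we choose $y,z\in C$, contract the rest of $C$, and take $y$ as the new root. This resets the order to one, so the budget has to drop by a constant fraction of $t$. In a graph, we would choose $y$ and $z$ far from $g$. A path that leaves the cycle between them can then be extended along a long stretch of the cycle.

A circuit of a matroid has no cyclic order, and this argument breaks down. For example, take the binary matroid whose cycle space is generated by a set $C$ with $|C|\ge4$ and the triples $\{g,y,a_y\}$ for $y\in C\setminus\{g\}$, where the $a_y$ are new elements. The only circuit in $C\cup\{a_y\}$ through $g$ and $a_y$ has three elements, whichever $y$ we choose.

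In this example, however, two of the new elements together give the long circuit $\{a_y,a_z\}\cup(C\setminus\{y,z\})$. Section 5 shows that one well-chosen ear always provides such a repair. Adding this ear to $A$ has its own cost. If the cost is at most proportional to $t$, the drop in the budget pays for it. If it is larger, we reroute $C$ through the ear, and the larger order pays for it. Section 6 carries out this accounting.

## 5 Separator Obstructions

Let $C$ be a circuit of a matroid $N$, and let $g\in C$. A circuit $D$ of $N/C$ is an *ear* of $C$ if some two elements of $C$ are not in series in $N|(C\cup D)$. The series classes of $N|(C\cup D)$ contained in $C$ are the *segments* of $D$.

**Lemma 7.** *Let $D$ be an ear of $C$. Its segments partition $C$ into at least two sets, and $D$ is the only other series class of $N|(C\cup D)$. The circuits of $N|(C\cup D)$ are $C$ and the sets $D\cup(C\setminus Y)$, where $Y$ is a segment.*

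*Proof.* We have $r_N(C\cup D)=(|C|-1)+(|D|-1)$, so the dual of $N|(C\cup D)$ has rank two. By (M1), every element of $C\cup D$ lies in a circuit of this restriction, so the dual is loopless. Its hyperplanes are therefore its parallel classes. One of them is $D$, because $C$ is a circuit. The others partition $C$, and there are at least two of them because $D$ is an ear. ∎

The *reach* of an ear $D$ is the maximum of $|Z\cap C|$ over all circuits $Z$ with $D\cup\{g\}\subseteq Z\subseteq C\cup D$. By Lemma 7, it equals $|C|$ minus the smallest size of a segment avoiding $g$.

The next lemma describes the effect of moving the root.

**Lemma 8.** *Let $S\subseteq E(N)$, and let $y,z\in S$ be in series in $N|S$ but not in $N$. Put $N^\circ=N/(S\setminus\{y,z\})$. Then:*

1. *$\{y,z\}$ is a circuit of $N^\circ$, and $\lambda_{N^\circ}(\{y,z\})=1$.*
2. *There is a circuit $D$ of $N/S$ such that $\ell(N^\circ,y)=|D|+1$ and $y,z$ are not in series in $N|(S\cup D)$.*

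*Proof.* The dual of $N^\circ|\{y,z\}$ is the restriction of $(N|S)^*$ to $\{y,z\}$, which is $U_{1,2}$. Hence $\{y,z\}$ is a circuit of $N^\circ$. By (M3), $r^*_{N^\circ}(\{y,z\})=2$. Now (1) gives the first statement.

Since $y$ and $z$ are not in series in $N^\circ$, some circuit of $N^\circ$ contains exactly one of them. They are parallel, so we may assume that it contains $y$. Let $Z$ be a largest circuit of $N^\circ$ containing $y$ but not $z$. As $y$ is not a loop, $|Z|\ge2$. The only circuit containing both $y$ and $z$ is $\{y,z\}$, so $|Z|=\ell(N^\circ,y)$.

By (M2), $D=Z\setminus\{y\}$ is a circuit of $N^\circ/y$. Since $z$ is a loop there, $D$ is also a circuit of $N^\circ/\{y,z\}=N/S$. Finally, (M1) extends $Z$ to a circuit of $N|(S\cup D)$ that contains $y$ but not $z$. ∎

To lower the budget by $s$, it thus suffices to extend every such $D$ to a circuit through $g$ with at least $s+1$ further elements. For $S=C$, the only problem is posed by ears of reach at most $s$. We add an extremal one to the obstruction.

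**Definition 9.** Let $s$ be a positive integer with $3s\le|C|+1$. An ear of $C$ is *short* if its reach is at most $s$. A *separator obstruction* for $(C,g,s)$ is a set $S=C\cup F$, where $F$ is a short ear whose reach is maximum among all short ears.

**Lemma 10.** *A short ear $F$ has exactly two segments, $P\ni g$ and $Q$. Its reach is $|P|$, the set $P\cup F$ is a circuit, and $|Q|\ge2s-1$.*

*Proof.* If two segments avoided $g$, one of them would have at most $(|C|-1)/2$ elements. The reach would then be at least $(|C|+1)/2\ge 3s/2>s$. Hence exactly one segment $Q$ avoids $g$. By Lemma 7, $P\cup F$ is a circuit and the reach is $|P|$. Finally,

$$
|Q|=|C|-|P|\ge(3s-1)-s=2s-1. \qquad∎
$$

We come to the central property of separator obstructions. Every later ear that splits $Q$ can be extended through a substantial part of $C$.

**Lemma 11.** *Let $S=C\cup F$ be a separator obstruction for $(C,g,s)$, with $P$ and $Q$ as in Lemma 10. Let $D$ be a circuit of $N/S$ such that some two elements of $Q$ are not in series in $N|(S\cup D)$. Then $N$ has a circuit that contains $D\cup\{g\}$ and at least $s+1$ elements of $C$.*

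*Proof.* Let $T=(N|(S\cup D))^*$. We have $r_N(S\cup D)=(|S|-2)+(|D|-1)$, so $T$ has rank three. Every element of $S\cup D$ lies in a circuit of $N|(S\cup D)$, so $T$ is loopless. The complement in $S\cup D$ of any line of $T$ is a circuit of $N$.

The matroid $T/D=(N|S)^*$ is loopless of rank two, and its points are $P$, $Q$, and $F$. Hence $D$ is a point of $T$, and the lines through it are $D\cup P$, $D\cup Q$, and $D\cup F$. By assumption, $Q$ is the union of $m\ge2$ points $Q_1,\dots,Q_m$ of $T$.

For $x\in P\cup F$ and $1\le i\le m$, let $L(x,i)$ be the line spanned by $x$ and $Q_i$. It differs from $D\cup Q$, so it meets $D\cup Q$ exactly in $Q_i$. Its complement is therefore a circuit containing $D\cup(Q\setminus Q_i)$. Call $i$ *good* if $g\notin L(x,i)$ for some $x\in P\cup F$.

If $i$ is not good, then $L(x,i)=L(g,i)$ for all $x\in P\cup F$. In that case $L(g,i)$ contains $P\cup F$. This set has rank at least two in $T$, so it spans $L(g,i)$. The lines $L(g,1),\dots,L(g,m)$ are distinct. Consequently, at most one index is not good.

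**Case 1: at least two indices are good.** Some good index $i$ satisfies $|Q_i|\le|Q|/2$. Choose $x$ with $g\notin L(x,i)$. The complement of $L(x,i)$ is a circuit containing $D$, $g$, and $Q\setminus Q_i$. By Lemma 10,

$$
|Q\setminus Q_i|\ge|Q|/2\ge s-\tfrac12 .
$$

Thus $|Q\setminus Q_i|\ge s$. Together with $g$, this gives at least $s+1$ elements of $C$.

**Case 2: fewer than two indices are good.** Then $m=2$, and we may assume that the index $1$ is not good. Hence

$$
L(g,1)=P\cup F\cup Q_1.
$$

This line meets the line $D\cup F$ in $F$, so $F$ is a point of $T$. For $x\in F$, the line $L(x,2)$ meets $L(g,1)$ exactly in $F$, and it meets $D\cup Q$ exactly in $Q_2$. Since $L(g,1)$ and $D\cup Q$ cover the ground set of $T$, we get $L(x,2)=F\cup Q_2$. Its complement

$$
Z=D\cup P\cup Q_1
$$

is a circuit of $N$ contained in $C\cup D$.

It follows that $D$ is dependent in $N/C$. Its proper subsets are independent in $N/S$, and hence also in $N/C$. So $D$ is a circuit of $N/C$. The circuit $Z$ contains $P$ and avoids $Q_2$, which shows that $D$ is an ear of $C$. Its reach is at least $|P|+|Q_1|$, which exceeds the reach $|P|$ of $F$. By the choice of $F$, the ear $D$ is not short. Its reach is therefore at least $s+1$, and this provides the required circuit. ∎

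## 6 Winning Strategies and the Main Theorem

In the next two lemmas, $M$ is a connected matroid of circumference $k$ and path-width greater than $7k$. Small and tight sets are defined with respect to $p=7k$. In particular, $E=E(M)$ is not small. Since $M$ has positive path-width, it has at least two elements, and so $k\ge2$.

We first find a starting position.

**Lemma 12.** *There is a position of potential at most $7k+9$.*

*Proof.* Let $C$ be a circuit of $M$ with $k$ elements. It is small, because $\lambda_M(X)\le|X|$ for all $X$. Let $A$ be a completion of $C$. Then $A\ne E$, and (1) gives $\lambda_M(A)\le\lambda_M(C)\le k-1$.

As $M$ is connected, every set $Y$ with $C\subseteq Y\subseteq A$ has $\lambda_M(Y)\ge1$. By Theorem 1, there is a minor $N$ on $C\cup(E\setminus A)$ in which $C$ is a circuit with $\lambda_N(C)\ge1$. Choose $y,z\in C$ that are not in series in $N$. Apply Lemma 8 with $S=C$ to obtain $N^\circ$ and $D$. Then $(A,N^\circ,\{y,z\},y)$ is a position of order one and budget $|D|+1$.

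The set $D$ is an ear of $C$, and its smallest segment has at most $k/2$ elements. By Lemma 7, $N$ has a circuit with at least $|D|+k/2$ elements. By (M1), $|D|\le k/2$. The potential is therefore at most

$$
(k-1)+12(k/2+1)-2=7k+9. \qquad∎
$$

From every position of low potential, we can make a move that does not increase the potential.

**Lemma 13.** *Let $(A,N,C,g)$ be a position with budget $\ell$ and potential $\Phi\le7k+9$. Then there is a position of potential at most $\Phi$ such that either its tight set properly contains $A$, or its tight set is $A$ and its budget is less than $\ell$.*

*Proof.* Let $t=\lambda_N(C)$ and $s=\lceil t/3\rceil$. Then

$$
s\ge1,\qquad 12s\ge4t,\qquad 3s\le t+2\le|C|+1 .
$$

In particular, Definition 9 applies to $(C,g,s)$ in $N$.

**Case 1: $C$ has no short ear.** Choose $y,z\in C$ that are not in series in $N$. Apply Lemma 8 with $S=C$ to obtain $N^\circ$ and $D$. The set $D$ is an ear of $C$, so its reach is at least $s+1$. Hence

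$$
\ell\ge|D|+s+1=\ell(N^\circ,y)+s.
$$

Thus $(A,N^\circ,\{y,z\},y)$ is a position of order one and budget at most $\ell-s$. Its potential is at most

$$
\lambda_M(A)+12\ell-12s-2\le\Phi .
$$

**Case 2: $C$ has a short ear.** Let $S=C\cup F$ be a separator obstruction for $(C,g,s)$, with segments $P\ni g$ and $Q$. Since $P\cup F$ is a circuit through $g$, we have $|F|\le\ell-1$. Using $t\le\ell-1$ and $\ell\ge2$, we obtain

$$
\lambda_M(A)+|F|=\Phi-12\ell+2t+|F|\le7k+6-9\ell\le7k .
$$

We can therefore apply Lemma 5. It gives a tight set $A'\supseteq A\cup F$ and a minor $N'$ of $N$ on $S\cup(E\setminus A')$ such that

$$
d=\lambda_M(A')-\lambda_M(A)\ge1,\qquad N'|S=N|S,\qquad \lambda_{N'}(S)\ge t+d .
$$

Let $q=r^*_{N'}(Q)$. No element of $Q$ is a coloop of $N'$, so $q\ge1$. By (M3) and (1),

$$
q\le r^*_N(C)=t+1.
$$

In both subcases below, the new tight set is $A'$, which properly contains $A$.

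**Case 2a: $q=1$ or $d\ge2t$.** We reroute the circuit through $F$. Put $N''=N'\setminus Q$ and $C''=P\cup F$. Then $C''$ is a circuit of $N''$ containing $g$.

Since $r_{N'}(S)=|S|-2$, we have $r^*_{N'}(S)=\lambda_{N'}(S)+2$. Deleting $Q$ contracts it in the dual, so (1) gives

$$
t'':=\lambda_{N''}(C'')=r^*_{N'}(S)-q-1\ \ge\ t+d+1-q .
$$

In particular, $t''\ge d\ge1$. Hence $(A',N'',C'',g)$ is a position. By (M1), its budget is at most $\ell$, so its potential is at most $\Phi+2t+d-2t''$.

If $q=1$, then $t''\ge t+d$, and the potential is at most $\Phi-d$. If $d\ge2t$, then $t''\ge d$ shows that the potential is at most $\Phi+2t-d\le\Phi$.

**Case 2b: $q\ge2$ and $d<2t$.** We move the root into $Q$. Since $q\ge2$, there are $y,z\in Q$ that are not in series in $N'$. By (M3), they are not in series in $N$ either. They are in series in $N|S=N'|S$, because $Q$ is a segment of $F$.

First apply Lemma 8 in $N$. It gives $N^\circ=N/(S\setminus\{y,z\})$ and a circuit $D$ of $N/S$ with $\ell(N^\circ,y)=|D|+1$. Moreover, $D$ satisfies the hypothesis of Lemma 11. That lemma yields $\ell\ge|D|+s+1$, and hence

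$$
\ell(N^\circ,y)\le\ell-s .
$$

Now put $N''=N'/(S\setminus\{y,z\})$. By the first part of Lemma 8, applied in $N'$, the tuple $(A',N'',\{y,z\},y)$ is a position of order one. Since $N''$ is a minor of $N^\circ$, its budget is at most $\ell-s$. Using $d<2t$ and $12s\ge4t$, we bound its potential by

$$
\lambda_M(A)+d+12\ell-12s-2\ \le\ \lambda_M(A)+12\ell-2t\ =\ \Phi . \qquad∎
$$

**Theorem 14.** *Every matroid of circumference $k$ has path-width at most $7k$.*

*Proof.* Concatenating orderings of the components gives an ordering whose width is the maximum of their widths. Each component has circumference at most $k$. It therefore suffices to consider a connected matroid $M$.

Suppose that $M$ has circumference $k$ and path-width greater than $7k$. By Lemma 12, there is a position of potential at most $7k+9$. Among all such positions, choose one whose tight set is largest and, subject to that, whose budget is smallest. Lemma 13 contradicts this choice. ∎

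To derive the second main result, we recall two definitions.

A *branch-decomposition* is a tree with inner degrees three whose leaves are the elements of $M$. Its width is the maximum of $\lambda_M(X)+1$ over the sets $X$ displayed by its edges.

A *tree-decomposition* in the sense of Hliněný and Whittle [10] maps $E$ to the nodes of a tree. If the branches at a node receive the sets $X_1,\dots,X_m$, then this node has width

$$
\sum_{i=1}^m r_M(E\setminus X_i)-(m-1)\,r_M(E).
$$

The width of the decomposition is the maximum width of a node. Branch-width and tree-width are the minimum widths of the respective decompositions.

**Corollary 15.** *If all circuits of $M$, or all cocircuits of $M$, have at most $k$ elements, then $M$ has path-width at most $7k$, and branch-width and tree-width at most $7k+1$.*

*Proof.* Since $\lambda_M=\lambda_{M^*}$, Theorem 14 gives an ordering of $E$ of width at most $7k$ in either case. We may assume that $|E|\ge2$.

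The caterpillar with leaves in this order displays only prefixes, singletons, and their complements. Singletons have connectivity at most one, and connectivity zero if $k=0$. So this branch-decomposition has width at most $7k+1$.

For tree-width, place the elements in this order on the nodes of a path, one per node. The end nodes have width at most one. Consider an inner node with element $e$, preceded by $X$ and followed by $Y$. Its width is

$$
r_M(X\cup\{e\})+r_M(Y\cup\{e\})-r_M(E)\le\lambda_M(X)+1\le7k+1. \qquad∎
$$

The last construction uses a path, so the bound $7k+1$ also holds if path-width is defined through node widths.

## 7 Comparison with other Approaches

### 7.1 Graphic and cographic matroids

The bounds in [2, 3, 4] have better constants than ours, but they apply only to graphic or only to cographic matroids. Theorem 14 treats both classes by one argument and covers all other matroids as well. Its dependence on $k$ cannot be improved beyond the constant factor.

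**Proposition 16.** *For every $k\ge2$, the uniform matroid $U_{k-1,3k-3}$ has circumference $k$, path-width at least $k-1$, branch-width at least $k$, and tree-width at least $k-1$.*

*Proof.* All its circuits have $k$ elements. Every partition with at least $k-1$ elements on each side has connectivity $k-1$. Every ordering has a prefix that gives such a partition. Every branch-decomposition has an edge with at least a third of the leaves on each side, which also gives such a partition. Finally, tree-width is at least branch-width minus one [10]. ∎

### 7.2 Trellis complexity

Let $M$ be the matroid of a parity-check matrix of a linear code over $\mathrm{GF}(q)$. The circuits of $M$ are the supports of the *minimal codewords*, that is, the nonzero codewords with inclusion-minimal support. For a fixed coordinate order, the minimal trellis has $q^{\lambda_M(X)}$ states after the prefix $X$; see Kashyap [12].

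The approach through contraction-depth bounds the number of states by $q^{O(k^2)}$ when all minimal codewords have weight at most $k$. Theorem 14 gives a linear exponent.

**Corollary 17.** *If every minimal codeword of a linear code over $\mathrm{GF}(q)$ has weight at most $k$, then, after a permutation of the coordinates, the code has a trellis with at most $q^{7k}$ states at each level.*

## 8 Conclusion

We have shown that the path-width, tree-width, and branch-width of every matroid are at most linear in its circumference. This proves both matroid conjectures of Briański, Joret, and Seweryn. The step that removes the quadratic loss is Lemma 11: one extremal ear protects a circuit against all later ears that split the designated segment.

Three questions remain. First, the best constant in Theorem 14 lies between $1$ and $7$, and we do not know its value. Second, the proof uses completions and extremal ears, which we do not know how to compute efficiently. Is there a polynomial-time algorithm that, given a rank oracle, finds an ordering of some width $w$ together with a circuit of size $\Omega(w)$? Third, the tree-depth of a 2-connected graph is linear in its circumference [3]. It would be interesting to know whether the same holds for the branch-depth [5] of every matroid.
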